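\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,lined,boxed]{algorithm2e}
\usepackage[numbers]{natbib}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sums}{\mathsf{Sums}}
\newcommand{\Cluster}{\mathsf{Cluster}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\score}{score}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Locally Private $k$-Means with Near-Optimal Additive Error:\\ A Short Proof via Random Codebooks}
\author{Claude}
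\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In locally private $k$-means, $n$ agents each hold a point of the $d$-dimensional unit ball, and a server that sees only randomized messages must find $k$ centers of low cost. Chaturvedi, Jones and Nguyen showed that, for any $c>\sqrt2$, four rounds suffice for an $O(c^2)$ multiplicative approximation with additive error $k^{1+O(1/c^2)}\sqrt{dn}\,\mathrm{polylog}\,n$. We give a short, self-contained proof of this theorem. At each scale every agent rounds a projection of its point to the nearest of a list of random points. The server keeps the most popular of these and clusters the means of the resulting groups. The protocol takes two rounds, satisfies pure differential privacy, and has error polylogarithmic in the inverse failure probability. With grids in place of random points, the same lemmas prove the other theorem of that paper: in one round one can come within a factor $1+\alpha$ of any non-private approximation ratio, with additive error $k^{\tilde O(1/\alpha^2)}\sqrt{dn}\,\mathrm{polylog}\,n$.
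\end{abstract}

\section{Introduction}

The $k$-means problem is to place $k$ centers so as to minimize the total squared distance from the points of a data set to their nearest centers. Under local differential privacy (LDP) \cite{KLNRS}, each point belongs to a different agent, who randomizes everything it sends. The server can then learn counts only up to about $\sqrt n$. Accordingly, a guarantee has a multiplicative and an additive part, and the additive part must be $\Omega(\sqrt n)$ \cite{Stemmer}.

\paragraph{Recent work on LDP $k$-means:}
Nissim and Stemmer \cite{NS} gave the first protocol with a provable guarantee, and Kaplan and Stemmer \cite{KS} the first with a constant ratio. Stemmer \cite{Stemmer} reduced the dependence of the additive error on $n$ to $n^{1/2+a}$ for any constant $a>0$. Chaturvedi, Jones and Nguyen \cite{CJN} removed the $a$ in two ways. Their first algorithm uses one round and nearly matches any non-private ratio, at the price of a large power of $k$. Chang, Ghazi, Kumar and Manurangsi \cite{CGKM} obtained such a result concurrently, and Dupr\'e la Tour, Henzinger and Saulpic \cite{DHS} later derived one from the greedy algorithm of Mettu and Plaxton.

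The second algorithm of \cite{CJN} is the main result of that paper. It has a constant ratio and an error nearly linear in $k$, and we know of no other proof of this guarantee. It guesses the optimal cost, marks heavy cells in a randomly shifted dyadic hierarchy, assembles their ancestors into an auxiliary space, and runs locality sensitive hashing (LSH) there at several radii. Two more rounds build a proxy data set and undo a dimension reduction. We show that one selection rule can replace all of the guessing, marking and hashing: \emph{at each scale, keep the $K$ most popular points of a random codebook.}

\begin{table}[ht]
\centering
\caption{LDP algorithms for $k$-means with $\sqrt n$ additive error}
\begin{tabular}{c|c|c|c|c}\hline
Work & Rounds & Privacy & Ratio & Additive error\\ \hline
\cite[Theorem 1.1]{CJN} & 1 & $(\epsilon,\delta)$ & $(1+\alpha)\eta$ & $k^{\tilde O(1/\alpha^2)}\sqrt{dn}$\\
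\cite{CGKM,DHS} & 1 & $\epsilon$ in \cite{CGKM} & $(1+\alpha)\eta$ & $(k^{O_\alpha(1)}+k\sqrt d)\sqrt n$\\
Theorem \ref{thm:one} & 1 & $\epsilon$ & $(1+\alpha)\eta$ & $k^{\tilde O(1/\alpha^2)}\sqrt{dn}$\\ \hline
\cite[Theorem 1.2]{CJN} & 4 & $(\epsilon,\delta)$ & $O(c^2)$ & $k^{1+O(1/c^2)}\sqrt{dn}$\\
Theorem \ref{thm:main} & 2 & $\epsilon$ & $O(c^2)$ & $k^{1+O(1/c^2)}\sqrt{dn}$\\ \hline
\end{tabular}\\[2pt]
Logarithmic factors and the dependence on the privacy and failure parameters are omitted.
\end{table}

\paragraph{Technical contributions:}
We prove both theorems of \cite{CJN}. Below, $D$ is a data set of $n$ points in the unit ball of $\R^d$, $f_D$ is its $k$-means cost and $\OPT$ is the optimal cost. We take $\epsilon\in(0,1]$ and $\beta\in(0,1/2]$. All hidden constants are absolute.

\begin{theorem}\label{thm:one}
Let $\alpha\in(0,1]$ and $k\ge 2$. Given a non-private $\eta$-approximation algorithm, Algorithm \ref{alg:one} is $\epsilon$-LDP, uses one round, and with probability $1-\beta$ returns $k$ centers $S$ with
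\[
f_D(S)\le(1+O(\alpha))\,\eta\,\OPT+\frac{\eta}{\epsilon}\,k^{O(\log^2(2/\alpha)/\alpha^2)}\sqrt{dn}\,\log^3 n\,\log^{3/2}\frac2\beta .
\]
\end{theorem}

\begin{theorem}\label{thm:main}
Let $c>\sqrt2$. Algorithm \ref{alg:main} is $\epsilon$-LDP, uses two rounds, and with probability $1-\beta$ returns $k$ centers $S$ with
\[
f_D(S)\le O(c^2)\,\OPT+O\!\left(\frac1\epsilon\,k^{1+O(1/c^2)}\sqrt{dn}\,\log^5 n\,\log^{3/2}\frac2\beta\right).
\]
\end{theorem}

Theorem \ref{thm:one} with $\beta=n^{-O(1)}$ gives Theorem 1.1 of \cite{CJN}, where $\eta$ is treated as a constant in the additive term. Theorem \ref{thm:main} gives their Theorem 1.2, including the $O(c^2)$ ratio, because $1/c^2\le 2/(2c^2-1)$ and $\log^{3/2}(2/\beta)=O(1/\beta)$. It also saves two rounds and removes $\delta$. The only outside facts we use are composition of privacy and textbook tail and moment bounds.

Three observations make the proofs short.
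\begin{enumerate}
\item At a given scale, the $K$ most popular labels cover as many points as any $K$ labels do, up to noise. So it is enough that a good set of labels \emph{exists}, and the server never needs to know $\OPT$.
\item The displacement from a point to its nearest random codeword is nearly orthogonal to any fixed vector. This yields the exponent $1/c^2$ from a single fourth moment.
\item The projection is used only to form groups, whose means are clustered in the original space. We therefore need only one good assignment of groups to the optimal centers. We need neither a theorem on preserving all clusterings nor a lifting step.
\end{enumerate}

\paragraph{Related techniques:}
Covering the data greedily at geometric scales comes from \cite{JNN,CNX}. Recovering counts and sums in one round from nested cells is taken from \cite{CJN,CGKM}. Clustering noisy bucket means in the original space is the approach of a practical central-model algorithm of Chang and Kamath \cite{CK}. Choosing among independent trials by a cost computed from counts and sums is due to \cite{DHS}. Lemma \ref{lem:dim} is an easy relative of the dimension reduction theorems of \cite{CEMMP,BBCGS,MMR}.

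Random codebooks go back to Shannon \cite{Shannon}, and ours is a nearest-point variant of the ball carving of Andoni and Indyk \cite{AI}. That the points near a center usually fall into few buckets is the idea behind Panigrahy's entropy-based search \cite{Panigrahy}. Its worst-case counterpart is consistent hashing \cite{CFJKVY}, which has been applied to $k$-means in \cite{BCFJJL}. Our contribution is the cost bound for codebooks (Lemma \ref{lem:code}) and the way these ingredients are combined.

\paragraph{Outline of paper:}
Section \ref{sec:prelim} contains the four lemmas shared by the two algorithms. Section \ref{sec:one} applies them to grids and proves Theorem \ref{thm:one}. Section \ref{sec:main} applies them to random codebooks and proves Theorem \ref{thm:main}; it does not depend on Section \ref{sec:one}. The appendix proves the standard sum oracle that we use.

\section{Preliminaries}\label{sec:prelim}

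\subsection{Problem definition}

The data set $D$ is a multiset of $n$ points in $B(0,1)\subset\R^d$, one per agent. For a finite nonempty set $S$, let $f_D(S)=\sum_{x\in D}\min_{s\in S}\norm{x-s}^2$. We fix an optimal set $S^*\subset B(0,1)$ of $k$ centers, put $\OPT=f_D(S^*)$, and let $s(x)$ be a center of $S^*$ nearest to $x$. We write $\A$ for a non-private $\eta$-approximation algorithm. Its centers may be assumed to lie in $B(0,1)$, since projecting them there does not increase the cost.

\begin{definition}[\cite{KLNRS}]
A protocol is \emph{$\epsilon$-LDP} if replacing an agent's point by any other point changes the probability of each set of transcripts of that agent by a factor of at most $e^\epsilon$.
\end{definition}

By basic composition \cite{DR}, $J$ adaptively chosen $(\epsilon/J)$-LDP queries together are $\epsilon$-LDP. As in \cite{CJN}, public randomness is available. Every solution in the ball costs at most $4n$, so we may assume $d,k\le n$. We also assume $k\ge2$. (For $k=1$, apply Lemmas \ref{lem:sums} and \ref{lem:cluster} to a constant map.)

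Both algorithms divide the data into groups and give each group a single center.

\begin{definition}
For a map $\phi$ from $D$ to a finite set $H$ of labels, and for $y\in H$, let
\[
\sigma_\phi(y)=\sum_{x:\,\phi(x)=y}(1,x)\in\R\times\R^d,
\qquad
F_\phi(S)=\sum_{y\in H}\ \min_{s\in S}\sum_{x:\,\phi(x)=y}\norm{x-s}^2 .
\]
Thus $\sigma_\phi(y)$ records the size and the vector sum of a group, and $F_\phi(S)\ge f_D(S)$.
\end{definition}

\subsection{Dimension reduction for \texorpdfstring{$k$}{k}-means}

For $\alpha\in(0,1]$, set
\[
m=\lceil 8\alpha^{-2}\ln(60k^2/\alpha^2)\rceil,\qquad \Lambda=1+\sqrt{2\ln(30n)},
\]
and let $T$ be an $m\times d$ matrix of independent $N(0,1/m)$ entries. For a unit vector $u$, the variable $m\norm{Tu}^2$ is chi-squared with $m$ degrees of freedom. Hence $\Ex\norm{Tu}^2=1$ and $\Ex\norm{Tu}^4\le3$, and each of the events $\norm{Tu}>1+a$ and $\norm{Tu}<1-a$ has probability at most $e^{-ma^2/2}$. Write $r_x=\norm{Tx-Ts(x)}$.

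\begin{lemma}\label{lem:dim}
With probability at least $9/10$ the matrix $T$ is \emph{good}, meaning that $\norm{Tx}\le\Lambda$ for all $x\in D$, that $\sum_x r_x^2\le94\,\OPT$, and that every map $\phi:D\to\R^m$ satisfies
\[
F_\phi(S^*)\le(1+O(\alpha))\,\OPT+\frac{48}{\alpha}\sum_{x\in D}\norm{\phi(x)-Tx}^2 .
\]
\end{lemma}

\begin{proof}
Say that $u$ is \emph{preserved} if $\norm u/(1+\alpha)\le\norm{Tu}\le(1+\alpha)\norm u$. For a fixed $u$ this fails with probability at most $2e^{-m\alpha^2/8}\le\alpha^2/(30k^2)$. Call $x\in D$ \emph{bad} if $x-s$ is not preserved for some $s\in S^*$. This has probability at most $\alpha^2$. With $u_x=x-s(x)$, Cauchy--Schwarz gives
\[
\Ex\big[\one[x\text{ bad}]\,(\norm{u_x}^2+r_x^2)\big]\le(\alpha^2+\sqrt3\,\alpha)\norm{u_x}^2\le3\alpha\norm{u_x}^2 .
\]
By union bounds and Markov's inequality, each of the following fails with probability at most $1/30$:
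\begin{enumerate}
\item[(a)] $\norm{Tx}\le\Lambda$ for all $x\in D$;
\item[(b)] all differences of centers of $S^*$ are preserved;
\item[(c)] $\sum_{x\text{ bad}}(\norm{u_x}^2+r_x^2)\le90\alpha\,\OPT$.
\end{enumerate}
Assume all three. Points that are not bad have $r_x\le2\norm{u_x}$, so $\sum_xr_x^2\le94\,\OPT$.

Given $\phi$, assign the group with label $y$ to a center $s'\in S^*$ that minimizes $\norm{y-Ts'}$. Let $x$ be in this group and put $e_x=\norm{y-Tx}$. Then $\norm{y-Ts'}\le\norm{y-Ts(x)}\le r_x+e_x$. If $x$ is not bad, then
\[
\norm{x-s'}\le(1+\alpha)\norm{Tx-Ts'}\le(1+\alpha)(r_x+2e_x)\le(1+\alpha)^2\norm{u_x}+4e_x .
\]
Since $(a+b)^2\le(1+\alpha)a^2+2b^2/\alpha$, we get $\norm{x-s'}^2\le(1+\alpha)^5\norm{u_x}^2+32e_x^2/\alpha$. If $x$ is bad, then by (b),
\[
\norm{x-s'}\le\norm{u_x}+2\norm{Ts(x)-Ts'}\le\norm{u_x}+4(r_x+e_x),
\]
so $\norm{x-s'}^2\le48(\norm{u_x}^2+r_x^2+e_x^2)$. Sum over $x$ and use (c).
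\end{proof}

\subsection{The sum oracle}

All access to the data goes through one primitive. Versions of it appear in \cite{CGKM,CJN}, and Appendix \ref{app:sums} gives a proof.

\begin{lemma}[$\Sums$]\label{lem:sums}
Let $h:B(0,1)\to V$ be a public map to a finite set, and let $\epsilon_0\in(0,1]$ and $\beta_0\in(0,1/2]$. There is a one-round $\epsilon_0$-LDP protocol $\Sums(h)$ that, with probability $1-\beta_0$, estimates $\sigma_h(y)$ for all $y\in V$ with Euclidean error $O\big(\epsilon_0^{-1}\sqrt{dn\log(d|V|/\beta_0)}\big)$.
\end{lemma}

Set $L=\lceil\log_2n\rceil$ and $t=\lceil\log_2(2/\beta)\rceil$. Each algorithm runs $t$ independent trials in parallel, and each trial makes $L+1$ calls to $\Sums$ with $\log|V|=O(m\log n)$. There are $J=t(L+1)$ calls in all, and we give each one fresh randomness, $\epsilon_0=\epsilon/J$ and $\beta_0=\beta/(2J)$. So both algorithms are $\epsilon$-LDP. With probability $1-\beta/2$ \emph{all calls are accurate}, meaning that every estimate has error at most a fixed number $E\ge1$ with
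\begin{equation}\label{eq:E}
E=O\big(\epsilon^{-1}\sqrt{dnm}\,(t\log n)^{3/2}\big).
\end{equation}

\subsection{Candidate centers from popular labels}

Let $R_l=2^{-l}\Lambda$ for $l=0,\dots,L$. An agent with point $x$ computes $p(x)=Tx$, or sets $p(x)=0$ if $\norm{Tx}>\Lambda$. It rounds $p(x)$ by a public rule to a label $q_l(x)\in Q_l$ at each level $l$. Here $Q_0=\{0\},Q_1,\dots,Q_L$ are disjoint finite subsets of $\R^m$. The rounding \emph{covers} $D$ if $\norm{q_l(x)-Tx}\le R_l$ for all $x\in D$ and all $l$.

\begin{definition}\label{def:top}
Given an integer $K$ and the output of $\Sums(q_l)$ for $l\ge1$, let $H_l$ consist of the $K$ labels of $Q_l$ with the largest estimated counts, or all of $Q_l$ if there are fewer. Let $H_0=\{0\}$ and $H=\bigcup_lH_l$, so that $|H|\le KL+1$. Let $\phi(x)=q_l(x)$ for the largest $l$ with $q_l(x)\in H_l$.
\end{definition}

\begin{lemma}\label{lem:top}
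Suppose that the rounding covers $D$ and all calls are accurate. For any sets $G_l\subseteq Q_l$ with $|G_l|\le K$,
\[
\sum_{x\in D}\norm{\phi(x)-Tx}^2\le4W+4\Lambda^2KE,
\qquad\text{where}\quad
W=\sum_{x\in D}\sum_{l=1}^LR_l^2\,\one[q_l(x)\notin G_l].
\]
\end{lemma}

\begin{proof}
Enlarge $G_l$ to the size of $H_l$, which can only decrease $W$. The total estimated count of $H_l$ is at least that of $G_l$, and each total is within $KE$ of the truth. Therefore
\[
\#\{x:q_l(x)\notin H_l\}\le\#\{x:q_l(x)\notin G_l\}+2KE .
\]
If $\phi(x)$ has level $l<L$, then $q_{l+1}(x)\notin H_{l+1}$ and $\norm{\phi(x)-Tx}\le2R_{l+1}$. So in all cases
\[
\norm{\phi(x)-Tx}^2\le R_L^2+4\sum_{l=1}^LR_l^2\,\one[q_l(x)\notin H_l].
\]
Sum over $x$, and use $nR_L^2\le\Lambda^2$ and $\sum_{l\ge1}R_l^2\le\Lambda^2/3$.
\end{proof}

\subsection{Clustering the proxy data set}

\begin{lemma}[$\Cluster$]\label{lem:cluster}
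There is a procedure $\Cluster$ with the following guarantee. Suppose that for each of $t$ maps $\phi_1,\dots,\phi_t$ it is given estimates of all the vectors $\sigma_{\phi_j}(y)$, whose errors sum over $y$ to at most $\Delta$. Then, with $t$ calls to $\A$, it returns $k$ centers $S$ such that
\[
f_D(S)\le\eta\Big(\min_jF_{\phi_j}(S^*)+10\Delta\Big).
\]
\end{lemma}

\begin{proof}
Fix one map $\phi$. Move each estimate to a nearest point $(w_y,z_y)$ of the closed set $\{(w,z):w\in\{0,\dots,n\},\ \norm z\le w\}$. This set contains $\sigma_\phi(y)$, so each error at most doubles. The proxy data set $D^*\subset B(0,1)$ has $w_y$ copies of $z_y/w_y$ for each $y$ with $w_y>0$. For any finite nonempty $S\subset B(0,1)$, put
\[
\score(S)=\sum_y\min_{s\in S}\big(w_y\norm s^2-2\ip{z_y}{s}\big)=f_{D^*}(S)-\sum_{y:\,w_y>0}\frac{\norm{z_y}^2}{w_y}.
\]
The procedure computes $\hat S=\A(D^*)$ for each of the $t$ maps, and returns the solution whose score in its own trial is lowest.

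Let $M=\sum_x\norm x^2$. With the true vectors $\sigma_\phi(y)$ in place of $(w_y,z_y)$, the first expression for the score equals $F_\phi(S)-M$. Each of its terms is $\sqrt5$-Lipschitz in $(w_y,z_y)$, and $2\sqrt5\le5$. So $U(S)=\score(S)+M+5\Delta$ satisfies
\[
F_\phi(S)\le U(S)\le F_\phi(S)+10\Delta .
\]
By the second expression, $U(S)=f_{D^*}(S)+\Gamma$ with $\Gamma$ independent of $S$. Taking for $S$ a set that contains all of $D^*$ shows that $\Gamma\ge0$. Hence
\[
f_D(\hat S)\le U(\hat S)\le\eta f_{D^*}(S^*)+\Gamma\le\eta\,U(S^*)\le\eta\,(F_\phi(S^*)+10\Delta).
\]
The number $M+5\Delta$ is the same for all $t$ maps, so the solution with the lowest score also has the lowest value of $U(\hat S)$.
\end{proof}

\section{One round and a near-optimal multiplicative approximation}\label{sec:one}

\subsection{Pseudo-code and algorithm description}

For $l\ge1$, tile $\R^m$ by the half-open cubes of the lattice $(R_l/\sqrt m)\Z^m$. These cubes have diameter $R_l$. Let $Q_l$ be the set of centers of the cubes that meet $B(0,\Lambda)$, and let $q_l(x)$ be the center of the cube containing $p(x)$. Write $C_y$ for the cube with center $y$, and put $C_0=\R^m$.

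Any two of these cells are nested or disjoint. So the set $H$ of Definition \ref{def:top} is a tree rooted at $0$, in which the parent of $y$ is the label of the smallest selected cell strictly containing $C_y$.

\begin{algorithm}[ht]
\caption{One-round LDP $k$-means}\label{alg:one}
$K\leftarrow\lceil k(9/\alpha)^m\rceil$\;
\For{each of $t$ trials, in parallel}{
Draw $T$, and run $\Sums(q_l)$ for $l=0,\dots,L$. Let $\tilde\sigma(y)$ be the estimate for label $y$\;
Form $H$ and $\phi$ as in Definition \ref{def:top}\;
For $y\in H$, estimate $\sigma_\phi(y)$ by $\tilde\sigma(y)-\sum_{y'\text{ a child of }y}\tilde\sigma(y')$\;
}
\Return $\Cluster$ applied to the estimates of the $t$ trials\;
\end{algorithm}

\subsection{Technical discussion}

The group with label $y$ consists of the points $x$ for which $p(x)$ lies in $C_y$ but in no child of $C_y$. This is why the subtraction in the algorithm is correct, and why a second round is unnecessary. To apply Lemma \ref{lem:top}, we compare with the cubes near the projected optimal centers.

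\subsection{Formal cost and privacy analysis}

\begin{proof}[Proof of Theorem \ref{thm:one}]
A ball of radius $\rho$ in $\R^m$ has volume at most $(2\pi e/m)^{m/2}\rho^m$. If $\rho\ge R_l$, the level-$l$ cubes that meet such a ball lie in the concentric ball of radius $2\rho$. So there are at most $(2\sqrt{2\pi e}\,\rho/R_l)^m\le(9\rho/R_l)^m$ of them. In particular $\log|Q_l|=O(m\log n)$, so privacy and \eqref{eq:E} hold as explained after Lemma \ref{lem:sums}.

With probability $1-\beta$, all calls are accurate and some trial has a good $T$. In that trial the rounding covers $D$. Let $G_l\subseteq Q_l$ be the labels of the cubes that meet $B(Ts,R_l/\alpha)$ for some $s\in S^*$. Then $|G_l|\le K$, and $q_l(x)\notin G_l$ implies $R_l<\alpha r_x$. Summing a geometric series,
\[
W\le\tfrac43\alpha^2\sum_xr_x^2=O(\alpha^2)\,\OPT .
\]
Lemmas \ref{lem:dim} and \ref{lem:top} give $F_\phi(S^*)\le(1+O(\alpha))\OPT+O(\Lambda^2KE/\alpha)$.

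In every trial, each $\tilde\sigma(y)$ enters at most two of the group estimates. So Lemma \ref{lem:cluster} applies with $\Delta=2(KL+1)E$. Since $\Lambda^2$ and $L$ are $O(\log n)$,
\[
f_D(S)\le(1+O(\alpha))\,\eta\,\OPT+O(\eta KE\log n/\alpha).
\]
Substitute \eqref{eq:E} and note that $K\sqrt m/\alpha=k^{O(\log^2(2/\alpha)/\alpha^2)}$.
\end{proof}

\section{Two rounds and a low additive error}\label{sec:main}

In this section $\alpha=1$, so $m=O(\log k)$. We take for $\A$ any constant-factor approximation, such as that of \cite{KMNPSW}. We may assume $c^2\le m$. Indeed, for larger $c$ we run the algorithm with $\sqrt m$ in place of $c$; this gives a smaller ratio, and the factor $k^{O(1/m)}$ in the error is a constant.

\subsection{Technical discussion}

Suppose that a point lies within $R/c$ of its center and is rounded by at most $R$. By the triangle inequality its label is within $R(1+1/c)$ of the center. A ball of that radius has $e^{\Theta(m/c)}$ times the volume of a ball of radius $R$, which would lead to a factor $k^{O(1/c)}$.

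If the rounding moves the point in a uniformly random direction, then the two displacements are nearly orthogonal. The label is then usually within $R\sqrt{1+O(1/c^2)}$ of the center, and the volume ratio falls to $e^{O(m/c^2)}=k^{O(1/c^2)}$. We will see that the exceptions are rare enough to be charged to $\OPT$. Random codebooks at different levels are not nested, so we use a second round to measure the groups.

\subsection{Candidate center allocation}

Let $\tau=\lceil\ln(30nL)\rceil$. For $l\ge1$, the codebook $Q_l$ consists of $\tau(2\Lambda/R_l)^m=\tau2^{(l+1)m}$ independent uniform points of $B(0,2\Lambda)\subset\R^m$. The label $q_l(x)$ is the codeword nearest to $p(x)$. Almost surely all codewords are distinct and nonzero.

\begin{algorithm}[ht]
\caption{Two-round LDP $k$-means}\label{alg:main}
$K\leftarrow\lceil10\,Lk\tau\,e^{3m/(2c^2)}\rceil$\;
\For{each of $t$ trials, in parallel}{
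Draw $T$ and the codebooks $Q_1,\dots,Q_L$\;
\emph{Round 1:} run $\Sums(q_l)$ for $l=1,\dots,L$\;
Form $H$ and $\phi$ as in Definition \ref{def:top}, and publish $H$\;
\emph{Round 2:} run $\Sums(\phi)$\;
}
\Return $\Cluster$ applied to the second-round estimates of the $t$ trials\;
\end{algorithm}

\begin{lemma}\label{lem:code}
Fix a good $T$. Let $G_l$ be the set of codewords of $Q_l$ within distance $R_l\sqrt{1+3/c^2}$ of $Ts$ for some $s\in S^*$, and define $W$ as in Lemma \ref{lem:top}. With probability at least $2/3$ over the codebooks, the rounding covers $D$, every $|G_l|$ is at most $K$, and $W\le60c^2\sum_xr_x^2$.
\end{lemma}

\begin{proof}
\emph{Covering.} Level $0$ is covered because $\norm{Tx}\le\Lambda$. For $l\ge1$, the ball $B(Tx,R_l)$ lies inside $B(0,2\Lambda)$ and contains $\tau$ codewords in expectation. It is therefore empty with probability at most $e^{-\tau}$. So covering fails with probability at most $nLe^{-\tau}\le1/30$.

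\emph{Size.} Comparing volumes gives $\Ex|G_l|\le k\tau(1+3/c^2)^{m/2}\le K/(10L)$. By Markov's inequality, some $|G_l|$ exceeds $K$ with probability at most $1/10$.

\emph{Cost.} Let $\mathcal M_{x,l}$ be the event that $\norm{q_l(x)-Tx}\le R_l$ but $q_l(x)\notin G_l$. Fix $x$ and a level $l$ with $R_l\ge cr_x$, and put $u=Tx-Ts(x)$, so that $\norm u=r_x$. Let $\xi=q_l(x)-Tx$ if this vector has length at most $R_l$, and let $\xi=0$ otherwise.

Applying an orthogonal map about $Tx$ to the codewords inside $B(Tx,R_l)$ does not change the law of the codebook. Hence $\xi$ is spherically symmetric. A coordinate of a uniform unit vector in $\R^m$ has fourth moment $3/(m(m+2))$, so
\[
\Ex\ip\xi u^4\le3R_l^4r_x^4/m^2 .
\]
On the event $\mathcal M_{x,l}$ we have
\[
(1+3/c^2)R_l^2<\norm{\xi+u}^2\le R_l^2+R_l^2/c^2+2\ip\xi u ,
\]
which forces $\ip\xi u>R_l^2/c^2$. Markov's inequality and $c^2\le m$ now give
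\[
\Pr[\mathcal M_{x,l}]\le\frac{3c^8r_x^4}{m^2R_l^4}\le\frac{3c^4r_x^4}{R_l^4}.
\]
At levels with $R_l<cr_x$ we bound the probability by $1$. Both resulting series are geometric:
\[
\sum_{l=1}^LR_l^2\Pr[\mathcal M_{x,l}]\le\sum_{l:\,R_l<cr_x}R_l^2+\sum_{l:\,R_l\ge cr_x}\frac{3c^4r_x^4}{R_l^2}\le\frac43c^2r_x^2+4c^2r_x^2\le6c^2r_x^2 .
\]
So $\sum_{x,l}R_l^2\,\one[\mathcal M_{x,l}]$ exceeds $60c^2\sum_xr_x^2$ with probability at most $1/10$. When the rounding covers $D$, this sum equals $W$. The three failure probabilities add up to less than $1/3$.
\end{proof}

\subsection{Cost analysis}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Each trial makes $L+1$ calls to $\Sums$, and all its labels lie in $\bigcup_lQ_l$, a set of size $2^{O(m\log n)}$. So privacy and \eqref{eq:E} hold as explained after Lemma \ref{lem:sums}. For the second round we apply that lemma conditionally on the first.

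Call a trial \emph{successful} if $T$ is good and the conclusions of Lemma \ref{lem:code} hold. This depends only on the matrix and codebooks of the trial, and has probability at least $\frac9{10}\cdot\frac23>\frac12$. So with probability at least $1-2^{-t}-\beta/2\ge1-\beta$, some trial is successful and all calls are accurate. In a successful trial, Lemmas \ref{lem:dim}, \ref{lem:top} and \ref{lem:code} give
\[
F_\phi(S^*)=O\big(\OPT+W+\Lambda^2KE\big)=O\big(c^2\,\OPT+KE\log n\big).
\]
In every trial the second-round errors sum to at most $\Delta=(KL+1)E$. By Lemma \ref{lem:cluster},
\[
f_D(S)=O\big(c^2\,\OPT+KE\log n\big).
\]
Finally, $m=O(\log k)$ and $k\le n$. Hence $K=O(k^{1+O(1/c^2)}\log^2n)$, and $E=O(\epsilon^{-1}\sqrt{dn}\,t^{3/2}\log^2n)$ by \eqref{eq:E}. This is the stated bound.
\end{proof}

\begin{remark}[Running time]
Like the theorems of \cite{CJN}, ours make no claim about running time. As written, our algorithms inspect all $n^{O(m)}$ labels, which is $n^{O(\log k)}$ for fixed $\alpha$. The time bound stated for the hash functions in \cite{CJN} is also superpolynomial in $k$, whereas the one-round algorithm of \cite{CGKM} runs in polynomial time. Lemma \ref{lem:top} uses only a uniform bound on the error of the counts, so the server's search for $H_l$ could be delegated to a heavy-hitters protocol such as that of \cite{BNST}. We do not pursue implementation here.
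\end{remark}

\appendix

\section{Proof of the sum oracle guarantee}\label{app:sums}

The protocol combines a half-space randomizer in the style of Duchi, Jordan and Wainwright \cite{DJW} with the use of independent public randomness for each label, as in \cite{BNST}. We need the following case of Hoeffding's inequality for sub-Gaussian variables \cite[Theorem 2.6.2 and Lemma 2.6.8]{Vershynin}. If $X_1,\dots,X_n$ are independent and each $|X_i|$ has the law of $|N(0,1)|$, then
\[
\Pr\Big[\Big|\sum_i(X_i-\Ex X_i)\Big|>a\Big]\le2e^{-\Omega(a^2/n)} .
\]

\begin{proof}[Proof of Lemma \ref{lem:sums}]
Agent $i$, who holds $x_i$, forms the unit vector
\[
z_i=\tfrac1{\sqrt2}\Big(1,\ x_i,\ \sqrt{1-\norm{x_i}^2}\Big)\in\R^{d+2}.
\]
Let $g_{i,y}$, for $i\in[n]$ and $y\in V$, be public independent standard Gaussian vectors in $\R^{d+2}$. Put $\rho=\tanh(\epsilon_0/2)\ge\epsilon_0/3$. The agent sends one bit $b_i$, equal to $\sgn\ip{g_{i,h(x_i)}}{z_i}$ with probability $(1+\rho)/2$ and to the opposite sign otherwise. This is $\epsilon_0$-LDP because $(1+\rho)/(1-\rho)=e^{\epsilon_0}$.

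If $y\ne h(x_i)$, then $g_{i,y}$ is independent of $b_i$, so $\Ex[b_ig_{i,y}]=0$. If $y=h(x_i)$, then splitting $g_{i,y}$ into its components along and orthogonal to $z_i$ gives $\Ex[b_ig_{i,y}]=\rho\sqrt{2/\pi}\,z_i$. So the first $d+1$ coordinates of
\[
\frac{\sqrt\pi}{\rho}\sum_{i=1}^nb_i\,g_{i,y}
\]
form an unbiased estimate of $\sigma_h(y)$. The summands are independent, and every coordinate of $b_ig_{i,y}$ has the absolute value of a standard Gaussian. By Hoeffding's inequality and a union bound, with probability $1-\beta_0$ all $(d+1)|V|$ coordinates have error $O\big(\epsilon_0^{-1}\sqrt{n\log(d|V|/\beta_0)}\big)$. Multiplying by $\sqrt{d+1}$ bounds the Euclidean error.
\end{proof}

\end{document}
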